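# The exact range and asymptotic size of the syzygies of subdivided simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca, Juhnke-Kubitzke and Welker proved that, for high barycentric or edgewise subdivisions of a $(d-1)$-dimensional complex, the strands $1,\dots,d-1$ of the Betti table contain boundedly many zeros. For iterated barycentric subdivisions of an arbitrary complex we determine exactly which entries vanish. For edgewise subdivisions we show that each strand is an interval whose margins stabilize, and we give optimal bounds for both margins. For both subdivisions we also determine the asymptotic size of the Betti numbers, and show that each of these strands is asymptotically Gaussian.

## 1. Introduction

Let $\mathbb K$ be any field. All homology has coefficients in $\mathbb K$. Let $\Delta$ be a finite simplicial complex of dimension $d-1\ge1$ with underlying polyhedron $X$. We write $\operatorname{sd}^r\Delta$ for its $r$-th iterated barycentric subdivision, $\Delta^{\langle r\rangle}$ for its $r$-th edgewise subdivision, and $\Delta_{d-1}$ for the $(d-1)$-simplex.

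For a complex $Y$, let $\beta_{i,i+j}(Y)$ be the graded Betti numbers of its Stanley–Reisner ring. Those with fixed $j$ form the *$j$-th strand*. The letter $n$ always denotes the number of vertices of the subdivided complex.

For $c\ge1$ and $m\ge0$ put

$$A_c(m)=\min\Big\{\sum_{\ell=1}^c(2^{a_\ell+1}-2)\ :\ a_\ell\in\mathbb Z_{\ge0},\ \sum_\ell a_\ell=m\Big\},$$

$$B_c(m)=\min_{0\le a\le m}\big(3^a-1+A_c(m-a)\big),\qquad B_c^+(m)=\min_{0\le a\le m}\big(2\cdot3^a-1+A_c(m-a)\big).$$

Note that $B_c(m)\le A_c(m)\le 2^{m+1}-2$.

### Previous results

The main theorem of Conca, Juhnke-Kubitzke and Welker [CJW, Theorem 1.1] says that, for $1\le j\le d-1$ and large $r$, the number of zeros in the $j$-th strand of $\operatorname{sd}^r\Delta$ or $\Delta^{\langle r\rangle}$ is bounded in terms of $d$ and $j$. Put $m_j=A_{d-j}(j)-j$. They prove $\beta_{i,i+j}\neq0$ in the following ranges.

- For either subdivision of any $\Delta$ and large $r$: when $m_j\le i\le n-\kappa$, for an explicit constant $\kappa=\kappa(d,j)$ [CJW, Theorems 3.14 and 4.10].
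- For $\operatorname{sd}\Delta_{d-1}$: when $m_j\le i\le 2^d-d-1-m_{d-1-j}$ [CJW, Theorem 3.2].
- For $\Delta_{d-1}^{\langle r\rangle}$ with $r\ge d$: when $m_j\le i\le n-d$ [CJW, Theorem 4.9].

Their vanishing results in these strands are the bound $i<j$, valid for every flag complex, and its Gorenstein dual. To my knowledge these ranges have not been improved. They leave open where the strands begin, where they end, and whether they have gaps. The strand $j=d$ is governed by the smallest top-dimensional cycle. It is treated in [CJW] and we do not revisit it.

Ein, Erman and Lazarsfeld [EEL] conjectured that the strands of very positive embeddings of smooth varieties become Gaussian, and proved this for curves. Erman and Yang [EY] and Dochtermann and Newman [DN] proved analogues for random flag complexes. I know of no such result for subdivisions.

### New results

For a nonempty face $\sigma\in\Delta$, let $D(\sigma)$ be the quotient of the chain complex $C_*(\Delta)$ by the faces not containing $\sigma$. Then

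$$L_i(\sigma):=H_i(D(\sigma))\cong\widetilde H_{i-|\sigma|}(\operatorname{lk}\sigma)$$

is the local homology of $X$ at an interior point of $\sigma$. For $\sigma\subseteq\tau$ there is a natural map $L_i(\sigma)\to L_i(\tau)$.

For $1\le j\le d-1$, let $t_j(\Delta)$ be the minimum of the following numbers:

- **(T0)** the least size $g_j$ of a finite, possibly empty, set $Z\subset X$ with $\widetilde H_{j-1}(X\setminus Z)\ne0$, where $g_j=\infty$ if there is none;
- **(T1)** $B_{|\sigma|-q-1}(q+1)$, whenever $1\le q\le|\sigma|-2$ and $L_{j+q}(\sigma)\ne0$;
- **(T2)** $B^+_{|\sigma|-q}(q)$, whenever $1\le q\le|\sigma|-1$ and $L_{j+q}(\sigma)\to L_{j+q}(\tau)$ is not onto for some face $\tau\supset\sigma$ with $|\tau|=|\sigma|+1$.

We always have

$$t_j(\Delta)\le B_j(d-j)<2^d. \tag{1}$$

For $j\le d-2$, use (T1) with $|\sigma|=d$. For $j=d-1$, use (T0) with two interior points of a $(d-1)$-face.

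**Theorem 1.** *Let $r\ge\max(d+1,8)$ and $1\le j\le d-1$. Then*

$$\beta_{i,i+j}(\operatorname{sd}^r\Delta)\ne0\iff B_{d-j}(j)\le i+j\le n-t_j(\Delta).$$

Depth is a topological invariant [Mu], so the projective dimension is $n-\operatorname{depth}\mathbb K[\Delta]$. The number of zeros in the $j$-th strand is therefore exactly

$$B_{d-j}(j)+t_j(\Delta)-\operatorname{depth}\mathbb K[\Delta].$$

For spheres $t_j=B_j(d-j)$, and for balls $t_j=B_j^+(d-1-j)$. The start of a strand depends neither on $\Delta$ nor on $\mathbb K$. For example, when $d=6$ the fifth strand starts exactly at $i=17$, whereas the range of [CJW] starts at $i=57$.

**Theorem 2.** *Let $1\le j\le d-1$.*

*(a) There are integers $\ell_j(\Delta)\le A_{d-j}(j)$ and $u_j(\Delta)\le A_j(d-j)$ such that, for all large $r$,*

$$\beta_{i,i+j}(\Delta^{\langle r\rangle})\ne0\iff \ell_j(\Delta)\le i+j\le n-u_j(\Delta).$$

*Each of the two bounds is attained, for all $d$ and $j$.*

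*(b) The ranges of [CJW] quoted above for $\operatorname{sd}\Delta_{d-1}$ and $\Delta_{d-1}^{\langle r\rangle}$ are exact: all other entries of these strands vanish.*

We do not give closed formulas for $\ell_j(\Delta)$ and $u_j(\Delta)$ for general $\Delta$.

**Theorem 3.** *Fix $\mathbb K$, $d$, $1\le j\le d-1$, and one of the two kinds of subdivision. There is a continuous function $\varphi_j$ on $[0,1]$, positive on $(0,1)$, such that for every $\Delta$ of dimension $d-1$ the $r$-th subdivision $Y_r$ satisfies*

$$\lim_{r\to\infty}\ \max_{0\le w\le n}\left|\frac{\beta_{w-j,w}(Y_r)}{n\binom nw}-\varphi_j\Big(\frac wn\Big)\right|=0 .$$

*In particular, if $i=n/2+z\sqrt n/2+o(\sqrt n)$ with $z$ fixed, then*

$$\beta_{i,i+j}(Y_r)\sim\varphi_j(\tfrac12)\sqrt{2n/\pi}\;2^n e^{-z^2/2}.$$

### Conventions

We write $Y[W]$ for the subcomplex induced on a vertex set $W$, and $Y-W$ for the one induced on its complement. A family of sets is identified with its order complex under inclusion. The empty family has $\widetilde H_{-1}=\mathbb K$. Hochster's formula [BH, Theorem 5.5.1] states that

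$$\beta_{i,i+j}(Y)=\sum_{|W|=i+j}\dim\widetilde H_{j-1}(Y[W]). \tag{2}$$

If $\Delta$ has vertex set $[N]$, the vertices of $\Delta^{\langle r\rangle}$ are the vectors in $\mathbb Z_{\ge0}^N$ with sum $r$ and support in $\Delta$. A set of them is a face if the union of the supports is in $\Delta$ and the vectors of partial sums of any two differ by an element of $\pm\{0,1\}^N$.

Let $\mathcal A_d$ be the flag complex on $\mathbb Z^{d-1}$ in which distinct $v,v'$ are adjacent if $v-v'\in\pm\{0,1\}^{d-1}$. Partial sums identify $\Delta_{d-1}^{\langle r\rangle}$ with the subcomplex of $\mathcal A_d$ induced on $\{0\le v_1\le\dots\le v_{d-1}\le r\}$. Writing $\mathbb Z^{d-1}=\mathbb Z^d/\mathbb Z(1,\dots,1)$ shows that each vertex link of $\mathcal A_d$ is the family of nonempty proper subsets of $[d]$.

## 2. The smallest homology cycles

The vanishing statements all rest on the following extremal result.

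**Theorem 4.** *Let $m,c\ge1$, and let $P$ be a finite family of nonempty finite sets.*

*(a) If all sets in $P$ have fewer than $m+c$ elements and $\widetilde H_{m-1}(P)\ne0$, then $|P|\ge A_c(m)$.*

*(b) Let $\Gamma_0$ be a flag complex whose faces have at most $m+c$ elements. If $P\subseteq\Gamma_0$ and $\widetilde H_{m-1}(P)\ne0$, then $|P|\ge B_c(m)$.*

*(c) Let $\Gamma_0$ as in (b) be an induced subcomplex of a flag complex $\Gamma$. If $P\subseteq\Gamma$ and $\widetilde H_{m-1}(P\cap\Gamma_0)\to\widetilde H_{m-1}(P)$ is not injective, then $|P|\ge B_c^+(m)$.*

*(d) If $W$ is finite and $\widetilde H_{m-1}(\mathcal A_{m+c}[W])\ne0$, then $|W|\ge A_c(m)$.*

Part (a) is in the spirit of Meshulam's bound for lattices [Me]. Its special case with $c=2$ and $P\subseteq 2^{[m+2]}$ is equivalent, by Alexander duality, to the known sharp bound on the total size of a cross-Sperner pair [GLPPS, GHM, BKMW].

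The bounds (a) and (d) are attained by the following spheres from [CJW]. Given sets $\emptyset=F_0\subset\dots\subset F_c$ with $|F_\ell\setminus F_{\ell-1}|=a_\ell+1$, put

$$J(F_\bullet)=\{u: F_{\ell-1}\subsetneq u\subsetneq F_\ell\text{ for some }\ell\}. \tag{3}$$

This is a join of spheres. It is a sphere of dimension $\sum a_\ell-1$ with $\sum(2^{a_\ell+1}-2)$ vertices.

### Link maps

Let $\gamma$ be an ordered face of a complex $Y$, with $a$ vertices. Every chain is uniquely $z_\gamma*\gamma+z'$, where no simplex of $z'$ contains $\gamma$. Taking $z_\gamma$ is a chain map, and it induces

$$\lambda_\gamma:\widetilde H_{m-1}(Y)\to\widetilde H_{m-a-1}(\operatorname{lk}\gamma).$$

We have $\lambda_{\gamma\cup v}=\pm\lambda_v\lambda_\gamma$. For a set $I$ of pairwise nonadjacent vertices, the sequence of the pair $(Y,Y-I)$ gives an exact sequence

$$\widetilde H_{m-1}(Y-I)\to\widetilde H_{m-1}(Y)\xrightarrow{(\lambda_v)}\bigoplus_{v\in I}\widetilde H_{m-2}(\operatorname{lk}v). \tag{4}$$

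**Lemma 5.** *Suppose a vertex $x$ of $Y$ is a nonempty finite set, and its link is a family $Q$ of nonempty proper subsets of $x$. Let $\zeta\in\widetilde H_{m-1}(Y)$ satisfy $\lambda_x\zeta\neq0$. Then there is a face*

$$\gamma=\{x=x_1\supset x_2\supset\dots\supset x_a=y\},\qquad |x_i\setminus x_{i+1}|=1,\quad 1\le a\le m,$$

*with link $U=\{u\in Q:u\subsetneq y\}$, such that $\lambda_\gamma\zeta\ne0$ and the family*

$$U'=\{u\in U:|u|<|x|-a\}$$

*has $\widetilde H_{m-a-1}(U')\ne0$.*

*Proof.* Choose a longest chain $\gamma$ that descends from $x$ one element at a time and has $\lambda_\gamma\zeta\ne0$. Nothing can be inserted between its members, so its link is $U$. Let $I$ be the antichain of sets in $U$ of size $|y|-1=|x|-a$. By maximality, $\lambda_v\lambda_\gamma\zeta=0$ for every $v\in I$. By (4), the nonzero class $\lambda_\gamma\zeta$ comes from $U-I=U'$. ∎

**Lemma 6.** *Let $Y$ be flag, let $\gamma$ be a face with $a\ge1$ vertices and link $U$, and suppose $\lambda_\gamma\zeta\ne0$. Let $\pi:Y-U\to\Sigma$ be a simplicial map to a triangulated $(a-1)$-sphere. Assume that $\pi(\gamma)$ is a facet and that $\gamma$ is the only face with $a$ vertices mapped onto it.*

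*Then the map $\Pi:Y\to U*\Sigma$, equal to the identity on $U$ and to $\pi$ on the other vertices, satisfies $\Pi_*\zeta\ne0$. Moreover, $\pi$ hits every vertex of $\Sigma$.*

*Proof.* Since $Y$ is flag, $U$ is an induced subcomplex, so $\Pi$ is simplicial. The uniqueness assumption gives $\lambda_{\pi(\gamma)}\Pi_*=\lambda_\gamma$ on chains. Hence $\Pi_*\zeta\ne0$. If $\pi$ missed a vertex $v$, then $\Pi$ would factor through $U*(\Sigma-v)$, which is acyclic because $\Sigma-v$ is. ∎

### Proof of Theorem 4

Put $A_0(0)=0$ and $A_0(m)=\infty$ for $m>0$. Then

$$A_c(m)\le 2^{a+1}-2+A_{c-1}(m-a)\qquad(c\geq 1,\ 0\le a\le m). \tag{5}$$

**(a)** The statement is trivial for $m=0$, and vacuous for $c=0<m$ by dimension. We induct on $m$.

We may assume that $P$ is inclusion-minimal with $\widetilde H_{m-1}(P)\neq0$. Take a nonzero class $\zeta$ and a maximal set $x\in P$. By (4), $\lambda_x\zeta\ne0$. Apply Lemma 5. The sets in $U'$ have fewer than $(m-a)+(c-1)$ elements, so $|U|\ge A_{c-1}(m-a)$.

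Put $S=x\setminus y$, so $|S|=a-1$. Let $0,\infty$ be two new symbols, and let $\Sigma$ be the family of nonempty proper subsets of $S\cup\{0,\infty\}$. It is an $(a-1)$-sphere with $2^{a+1}-2$ vertices. Define an order-preserving map on $P$ by

$$\pi(u)=(u\cap S)\ \cup\ \{0\text{ if }u\supseteq y\}\ \cup\ \{\infty\text{ if }u\not\subseteq x\}.$$

We have $\pi(u)=\emptyset$ exactly when $u\in U$. The full set is not attained, because $x$ is maximal. So $\pi$ maps $P-U$ to $\Sigma$.

For $S'\subseteq S$, the only possible preimage of $S'\cup\{0\}$ is $y\cup S'$. Thus Lemma 6 applies and gives $|P\setminus U|\ge2^{a+1}-2$. Now use (5).

**(b)** Take $0\ne\zeta\in\widetilde H_{m-1}(P)$, and let $I$ consist of the sets in $P$ of size $m+c$. If $\lambda_x\zeta=0$ for all $x\in I$, then $\widetilde H_{m-1}(P-I)\ne0$ by (4). Part (a) then gives $|P|\ge A_c(m)\ge B_c(m)$.

Otherwise apply Lemma 5 at some $x\in I$ with $\lambda_x\zeta\ne0$. Part (a), applied to $U'$, gives $|U|\ge A_c(m-a)$.

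Partition $x$ into $a$ parts: the set $y$ and the singletons of $x\setminus y$. For a face $u$ and a part $p$, put

$$\pi(u)_p=\begin{cases}+&\text{if }p\subseteq u,\\-&\text{if }p\cup u\text{ is not a face},\\0&\text{otherwise.}\end{cases} \tag{6}$$

Order sign vectors coordinatewise by $0<+$ and $0<-$. Then $\pi$ preserves order. The nonzero sign vectors form the face poset $\Sigma$ of the boundary of the $a$-dimensional cross-polytope. This is an $(a-1)$-sphere with $3^a-1$ vertices.

If $\pi(u)$ has no minus sign, then $u\cup x$ is a face by flagness. Since $x$ is a facet, this forces $u\subseteq x$. It follows that $\pi(u)=0$ exactly when $u\in U$, and that each $\pi(x_i)$ has $x_i$ as its only preimage. Lemma 6 gives $|P\setminus U|\ge3^a-1$. Hence $|P|\ge B_c(m)$.

**(c)** Put $P_0=P\cap\Gamma_0$, take $\zeta\neq0$ in the kernel, and run the proof of (b) for $(P_0,\zeta)$. In the first case $|P_0|\ge A_c(m)$. Since $P\ne P_0$, we get $|P|\ge1+A_c(m)\ge B_c^+(m)$.

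In the second case, define $\pi$ on all of $P$ by (6), with "face" meaning face of $\Gamma$. This extends the earlier map because $\Gamma_0$ is induced. Put $\epsilon(u)=0$ for $u\in P_0$ and $\epsilon(u)=1$ otherwise. Then $(\pi,\epsilon)$ is an order-preserving map

$$P-U\longrightarrow\Sigma^+:=\big(\{0,+,-\}^a\times\{0,1\}\big)\setminus\{0\}.$$

The target is the face poset of a cone over the boundary of the cross-polytope. It is an $a$-ball with boundary $\Sigma$.

Every boundary vertex is hit, by Lemma 6. Suppose an interior vertex $v$ is missed. Then $\Sigma^+-v$ retracts onto $\Sigma$, so $\Pi_*\zeta$ remains nonzero in $U*(\Sigma^+-v)$. But the map $P_0\to U*(\Sigma^+-v)$ extends to $P$, where $\zeta$ vanishes. This is a contradiction. Therefore

$$|P|\ge2\cdot3^a-1+A_c(m-a)\ge B_c^+(m).$$

**(d)** Write $d=m+c$. Assume that $W$ is minimal and take a nonzero class $\zeta$. Choose $x\in W$ with largest coordinate sum, and translate so that $x=\mathbf 1=(1,\dots,1)$. Identify $0/1$-vectors with subsets of $[d-1]$.

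The link of $x$ in $\mathcal A_d[W]$ is then a family of proper subsets of $x$. By minimality $\lambda_x\zeta\ne0$, so this link is not a cone and does not contain the vector $0$. Apply Lemma 5. As $|x|=m+c-1$, part (a) gives $|U|\ge A_{c-1}(m-a)$.

Let $S$ and $\Sigma$ be as in (a). Define $f:W\to\mathbb Z^{S\cup\{0,\infty\}}$ by

$$f_s(v)=v_s\ \ (s\in S),\qquad f_0(v)=\min\Big(1,\ \min_{i\in y}v_i\Big),\qquad f_\infty(v)=\max\Big(0,\ \max_{i\in y}v_i-1\Big).$$

Let $\pi(v)$ be the set of positions at which $f(v)$ is largest. We check the hypotheses of Lemma 6.

*The map $\pi$ sends $W\setminus U$ into $\Sigma$.* If $f(v)$ is constant, the constant is $0$ or $1$, since $f_0\le1$ and $f_\infty\ge0$. If it is $0$, then $v$ is a proper subset of $y$, so $v\in U$. If it is $1$, then $v\ge x$ and $v\ne x$, contrary to the choice of $x$.

*The map $\pi$ is simplicial.* If $v\le v'\le v+\mathbf 1$, then $f(v')-f(v)$ is the indicator vector of some set $E$. If $E$ meets $\pi(v)$, then $\pi(v')=E\cap\pi(v)$. Otherwise $\pi(v')\supseteq\pi(v)$.

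*The face $\gamma$ is the only one mapped onto $\pi(\gamma)$.* For $S'\subseteq S$ we have $\pi(y\cup S')=S'\cup\{0\}$, so $\pi(\gamma)$ is a facet. Conversely, suppose $\pi(v)=S'\cup\{0\}$. Then $f_0(v)>f_\infty(v)$, so $f_0(v)=1$ and $f_\infty(v)=0$. Thus $v_i=1$ on $y\cup S'$ and $v_i\le0$ on $S\setminus S'$. For $S'=S$ this means $v=x$. Any face mapped onto $\pi(\gamma)$ therefore contains $x$. It then consists of $0/1$-vectors, so it equals $\gamma$.

Lemma 6 gives $|W\setminus U|\ge2^{a+1}-2$, and (5) finishes the proof. ∎

## 3. Strands have no gaps

**Lemma 7.** *Let $Y$ be a complex with $n$ vertices, let $1\le j\le d-1$, and let $b\geq 1$. Assume:*

1. *there is a set $W_0$ with $\widetilde H_{j-1}(Y[W_0])\ne0$ such that $W_0$ and its neighbours make up at most $b$ vertices;*
2. *there are $b$ vertices whose closed stars are pairwise disjoint and whose links are $(d-2)$-spheres.*

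*Then $\mathcal I=\{|W|:\widetilde H_{j-1}(Y[W])\ne0\}$ is an interval of integers.*

*Proof.* By the second assumption, $n\ge2b$. Adding non-neighbours to $W_0$ shows that $[b,n-b]\subseteq\mathcal I$.

Suppose $\widetilde H_{j-1}(Y[W])\ne0$. If $|W|<b$, one of the $b$ stars misses $W$. Adding its centre as an isolated vertex shows that $|W|+1\in\mathcal I$.

If $|W|>n-b$, one of the stars lies in $Y[W]$. Its centre $v$ has $\widetilde H_{j-2}(\operatorname{lk}v)=0$. Deleting $v$ and using (4) shows that $|W|-1\in\mathcal I$. ∎

## 4. Deleting vertices from a subdivision

Let $Y$ be any simplicial subdivision of $\Delta$, with vertex set $V$. The *carrier* $\operatorname{car}(p)$ of a point $p\in X$ is the smallest face of $\Delta$ containing it. For $T\subseteq V$ and $\rho\in\Delta$, put $T_\rho=\{v\in T:\operatorname{car}(v)\subseteq\rho\}$. Then $Y_\rho:=Y[V_\rho]$ is the subdivided simplex $\rho$.

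We use a form of Zeeman's dihomology complex [Z]:

$$\mathcal D(T)=\bigoplus_{\emptyset\ne\rho\in\Delta}C^*(Y[T_\rho])\otimes\rho .$$

For a $q$-cochain $\phi$, the element $\phi\otimes\rho$ has degree $\dim\rho-q$. Its differential is $\delta\phi\otimes\rho+(-1)^q\phi\otimes\partial\rho$, where $\phi$ is restricted to each facet of $\rho$ in the second term. The formula $\iota(\rho)=1\otimes\rho$ defines a chain map $\iota:C_*(\Delta)\to\mathcal D(T)$.

**Lemma 8.** *If $j\ge1$ and $\widetilde H_{j-1}(X)=0$, then*

$$\widetilde H_{j-1}(Y-T)\cong\operatorname{coker}\big(\iota_*:H_j(X)\to H_j(\mathcal D(T))\big).$$

*Proof.* Order $V$ so that $T$ comes first. Cap product with the fundamental chains, $\phi\otimes\rho\mapsto\phi\cap[Y_\rho]$, defines a chain map $\mu:\mathcal D(V)\to C_*(Y)$. Here we use the usual Koszul signs and evaluate cochains on front faces.

Each $Y_\rho$ is acyclic, so $\iota:C_*(\Delta)\to\mathcal D(V)$ is a quasi-isomorphism. Since $\mu\iota$ is the subdivision map, $\mu$ is one too.

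Let $\mathcal E$ be the kernel of the surjection $\mathcal D(V)\to\mathcal D(T)$. By the choice of ordering, $\mu(\mathcal E)\subseteq C_*(Y-T)$. Filter these two complexes by the skeleta of $\Delta$. On the graded pieces, $\mu$ induces the Poincaré–Lefschetz isomorphisms

$$H^q(Y_\rho,Y[T_\rho])\cong H_{\dim\rho-q}(Y_\rho-T,\ \partial Y_\rho-T). \tag{7}$$

So $\mathcal E\to C_*(Y-T)$ is a quasi-isomorphism. By the five lemma, $H_*(\mathcal D(T))\cong H_*(Y,Y-T)$, compatibly with the maps from $H_*(X)$. The long exact sequence of the pair gives the claim. ∎

Under the same hypothesis, excision gives, for finite $Z\subset X$,

$$\widetilde H_{j-1}(X\setminus Z)\cong\operatorname{coker}\Big(H_j(X)\to\bigoplus_{p\in Z}L_j(\operatorname{car}p)\Big). \tag{8}$$

**Lemma 9.** *Let $j\ge1$ and $\widetilde H_{j-1}(X)=0$. Suppose all vertices in $T$ have carrier $\sigma$.*

*(i) If $Y[T]$ is a $q$-sphere with $q\ge0$, and $L_{j+q}(\sigma)\ne0$, then $\widetilde H_{j-1}(Y-T)\ne0$.*

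*(ii) Let $Y[T]$ be a $(q-1)$-sphere with $q\ge1$. Let $T^+\supset T$ be such that $Y[T^+]$ is contractible and all vertices of $T^+\setminus T$ have the same carrier $\tau\supset\sigma$. If $L_{j+q}(\sigma)\to L_{j+q}(\tau)$ is not onto, then $\widetilde H_{j-1}(Y-T^+)\ne0$.*

*Proof.* (i) Here $\mathcal D(T)=C^*(Y[T])\otimes D(\sigma)$, and the image of $\iota_*$ lies in $1\otimes L_j(\sigma)$. By the Künneth formula, the cokernel surjects onto $\widetilde H^q(Y[T])\otimes L_{j+q}(\sigma)\ne0$.

(ii) Let $E$ be the kernel of $D(\sigma)\to D(\tau)$. The hypothesis gives $H_{j+q-1}(E)\ne0$. There is an exact sequence

$$0\to C^*(Y[T^+],Y[T])\otimes E\to C^*(Y[T^+])\otimes D(\sigma)\to\mathcal D(T^+)\to0 .$$

The relative cohomology on the left is $\mathbb K$ in degree $q\ge1$, and it maps to zero in $H^*(Y[T^+])$. So the first arrow is zero on homology. The cokernel of the second arrow on $H_j$ is therefore $H_{j+q-1}(E)\ne0$. Since $\iota$ factors through the middle complex, Lemma 8 gives the claim. ∎

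## 5. Proof of Theorem 1

Put $Y=\operatorname{sd}^r\Delta$ and $\Gamma=\operatorname{sd}^{r-1}\Delta$. A set $T$ of vertices of $Y$ is a family of faces of $\Gamma$, and $Y[T]$ is its order complex. For $r\ge2$, the complex $\Gamma$ is flag, and each subdivided skeleton of $\Delta$ is an induced subcomplex of $\Gamma$.

We will use the fact that the second barycentric subdivision of a simplex has a facet lying in the interior. Any maximal chain of faces of the first subdivision that starts with the barycentre gives one.

### 5.1. The extremal configurations

**Lemma 10.** *Let $r\ge4$, let $m,c\ge1$, and let $\sigma\in\Delta$ have $m+c$ vertices.*

*(i) The interior of each facet of $\operatorname{sd}^{r-4}\sigma$ contains $B_c(m)$ vertices of $Y$ that induce an $(m-1)$-sphere.*

*(ii) If $\tau\supset\sigma$ is a face with $|\tau|=|\sigma|+1$, there are sets $T\subset T^+$ with $|T^+|=B_c^+(m)$ such that $Y[T]$ is an $(m-1)$-sphere and $Y[T^+]$ is contractible. The vertices of $T$ have carrier $\sigma$, and those of $T^+\setminus T$ have carrier $\tau$.*

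*Proof.* Choose $a+a_1+\dots+a_c=m$ attaining the minimum that defines $B_c(m)$, or $B_c^+(m)$ for (ii). If $a>a_1$, moving one unit from $a$ to $a_1$ does not increase the cost, since $2^{a_1+1}\le2^a\le2\cdot3^{a-1}$. So we may assume $a\le a_1$, and hence $2a\le m$.

Choose a facet $\rho$ of $\operatorname{sd}^{r-2}\sigma$ in the interior of the given facet of $\operatorname{sd}^{r-4}\sigma$ (any facet, for (ii)). Let $F$ be a chain of faces of $\rho$ having all sizes from $1$ to $m+c$ except $1,3,\dots,2a-1$. Then $F$ is a face of $\operatorname{sd}^{r-1}\sigma$ with $\sum(a_\ell+1)$ vertices. Its link $O$ in that complex is the join of $a$ copies of $S^0$, and so has $3^a-1$ nonempty faces.

Choose $F_\bullet$ as in (3) with $F_c=F$. Let $T$ consist of $J(F_\bullet)$ and all faces of $\operatorname{sd}^{r-1}\sigma$ that properly contain $F$. Then $Y[T]=J(F_\bullet)*\operatorname{sd}O$ is an $(m-1)$-sphere lying in $\rho$, with $\sum(2^{a_\ell+1}-2)+3^a-1$ vertices. This proves (i).

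For (ii), $\rho$ lies in exactly one facet of $\operatorname{sd}^{r-2}\tau$. So the link of $F$ in $\operatorname{sd}^{r-1}\tau$ is a cone over $O$ whose apex has carrier $\tau$. Let $T^+$ consist of $J(F_\bullet)$ and all faces of $\operatorname{sd}^{r-1}\tau$ that properly contain $F$. This adds $3^a$ vertices, all with carrier $\tau$. The complex $Y[T^+]$ is a join with a subdivided cone, so it is contractible. ∎

### 5.2. Small vertex sets

**Lemma 11.** *Let $r\ge1$, and let $T$ be a set of at most $2^r$ vertices of $Y$.*

*(i) If $Y[T]$ is nonempty and connected, the carriers of the vertices of $T$ have a least element.*

*(ii) If $q\ge1$ and all these carriers have dimension at most $q$, then $\widetilde H_q(Y[T])=0$.*

*Proof.* (i) It suffices to show that every path of length less than $2^r$ has a vertex whose carrier is contained in the carriers of both endpoints. Any two minimal carriers in $T$ then coincide.

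For $r=1$ this holds because adjacent vertices are comparable faces. Let $r\ge2$. By induction, the carriers of the vertices of a face $x\in\Gamma$ form a chain. The largest of them is the carrier of $x$ as a vertex of $Y$.

Shorten the path by repeatedly deleting the middle term of a monotone triple. Also delete an endpoint if it contains its neighbour, which can only decrease the carrier at that end. We obtain a path

$$x_0\subset x_1\supset x_2\subset\dots\supset x_{2h},\qquad h<2^{r-1}.$$

Choose a vertex $v_i\in x_{2i}$ of $\Gamma$ with the same carrier as $x_{2i}$. Consecutive $v_i$ are equal or adjacent in $\Gamma$, so the induction hypothesis applies.

(ii) On each $q$-face of $\Delta$, a $q$-cycle of $Y[T]$ is a multiple of the subdivided fundamental chain. A nonzero cycle therefore uses all vertices of some subdivided $q$-face. There are more than $2^r$ of these. ∎

Let $\mathcal G$ be a covariant functor from the poset $T$ to finite-dimensional vector spaces. Write $H^*(T;\mathcal G)$ for the cohomology of the usual cochain complex

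$$C^q(T;\mathcal G)=\prod_{x_0<\dots<x_q}\mathcal G(x_q).$$

This complex is exact in $\mathcal G$. We regard $L_i$ as the functor $x\mapsto L_i(\operatorname{car}x)$. For an order-convex subset $R\subseteq T$, let $\mathbb K_R$ be the functor that is constantly $\mathbb K$ on $R$ and zero elsewhere.

**Lemma 12.** *If $r\ge d$ and $|T|<t_j(\Delta)$, then $H^q(T;L_{j+q})=0$ for every $q\ge1$.*

*Proof.* By (1), Lemma 11 applies to all subsets of $T$. Write $L=L_{j+q}$, and assume that $L$ is not identically zero on $\Delta$. Let $k$ be the largest size of a face $\sigma$ with $L(\sigma)\ne0$. Let $s$ be the largest size of a nonempty face $\sigma$ for which some map $L(\sigma)\to L(\sigma\cup v)$ is not onto, with $s=0$ if there is none.

Put $T^e=\{x\in T:|\operatorname{car}x|\le e\}$, which is a down-set of $T$. Replacing $T$ by $T^k$ does not change $C^*(T;L)$, so assume $T=T^k$.

*Step 1: $\widetilde H_q(P)=0$ for all $P\subseteq T$.* If $q\le k-2$, this follows from (T1) and Theorem 4(b), applied to the subdivided $(k-1)$-skeleton. If $q\ge k-1$, it follows from Lemma 11(ii).

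*Step 2: $H^q(T;-)$ is right exact.* By Step 1,

$$H^{q+1}(T;\mathbb K_{\{x\}})=\widetilde H^q(T_{<x})=0$$

for every $x\in T$. Every functor has a filtration with quotients of the form $\mathbb K_{\{x\}}$. Hence $H^{q+1}(T;-)$ vanishes identically.

*Step 3: $H^q(P,T^e)=0$ whenever $0\le e\le s$ and $T^e\subseteq P\subseteq T$.* By Step 1, it suffices to show that $\widetilde H_{q-1}(T^e)\to\widetilde H_{q-1}(P)$ is injective. This is trivial if $T^e$ is empty. Otherwise there are three cases.

- If $q\le s-1$, use (T2) and Theorem 4(c), with $m=q$, $c=s-q$, and $\Gamma_0$ the subdivided $(e-1)$-skeleton.
- If $q\ge s$ and $q\ge2$, the source vanishes by Lemma 11(ii).
- If $q=s=e=1$, then $T^e$ consists of vertices of $\Delta$. They lie in distinct components of $P$ by Lemma 11(i).

*Step 4: conclusion.* Filter $L$ by its subfunctors supported on $T\setminus T^e$, for $0\le e\le s$. The successive quotients are the restrictions of $L$, extended by zero, to the layers

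$$T^1\setminus T^0,\quad\dots,\quad T^s\setminus T^{s-1},\quad T\setminus T^s.$$

Each layer has the form $P\setminus T^e$ with $P$ a down-set and $e\le s$. By Step 3,

$$H^q(T;\mathbb K_{P\setminus T^e})=H^q(P,T^e)=0.$$

If $R$ is a connected component of the layer, then $\mathbb K_R$ is a direct summand of this functor. So $H^q(T;\mathbb K_R)=0$.

By Lemma 11(i), $R$ has a least carrier $\sigma$. The map $L(\sigma)\to L(\operatorname{car}x)$ is onto for every $x\in R$. In the last layer this holds because $|\sigma|>s$. In the other layers it is the identity.

Thus $L|_R$ is a quotient of $L(\sigma)\otimes\mathbb K_R$, and Step 2 gives $H^q(T;L|_R)=0$. All quotients of the filtration therefore have vanishing $H^q$, and so does $L$. ∎

### 5.3. Completion of the proof

Let $r\ge\max(d+1,8)$. By (2), we must determine the set $\mathcal I$ of Lemma 7.

**The set $\mathcal I$ is an interval.** We apply Lemma 7 with $b=(d!)^5$. Lemma 10(i) gives a $(j-1)$-sphere $W_0$ in the interior of a $(d-1)$-simplex of $\operatorname{sd}^{r-4}\Delta$. All its neighbours lie in that closed simplex, which contains at most $d(d!)^4\le b$ vertices of $Y$.

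Next, $\operatorname{sd}^{r-3}\Delta$ has at least $b$ simplices of dimension $d-1$. Each contains a $(d-1)$-simplex of $\Gamma$ in its interior. The barycentres of the latter have disjoint closed stars in $Y$, and their links are $(d-2)$-spheres.

**Its minimum is $B_{d-j}(j)$.** This follows from Theorem 4(b) and Lemma 10(i).

**Its maximum is $n-t_j(\Delta)$.** If $\widetilde H_{j-1}(X)\ne0$, then $t_j=0$ and there is nothing to prove. Assume $\widetilde H_{j-1}(X)=0$.

We first find $t_j$ vertices whose deletion leaves nonzero $\widetilde H_{j-1}$. If $t_j$ is attained in (T1) or (T2), Lemmas 9 and 10 provide them.

Otherwise $t_j=g_j<2^d$. Let $Z$ attain $g_j$. Each open face of $\Delta$ of positive dimension contains at least $2^{r-1}-1\ge g_j$ vertices of $\Gamma$. So there is a set $T$ of vertices of $\Gamma$ with the same multiset of carriers as $Z$. These vertices are pairwise nonadjacent in $Y$, so $Y-T$ is a deformation retract of $X\setminus T$. By (8), $\widetilde H_{j-1}(Y-T)\ne0$.

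Conversely, let $|T|<t_j$. Filtering $\mathcal D(T)$ by cochain degree gives a spectral sequence

$$H^q(T;L_i)\Longrightarrow H_{i-q}(\mathcal D(T)).$$

By Lemma 12, only $q=0$ contributes in total degree $j$. So the edge map

$$H_j(\mathcal D(T))\to\bigoplus_{x\in T}L_j(\operatorname{car}x)$$

is injective. Its composite with $\iota_*$ is onto by (8), because $|T|<g_j$. Hence $\iota_*$ is onto, and $\widetilde H_{j-1}(Y-T)=0$ by Lemma 8. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**(a)** Put $Y=\Delta^{\langle r\rangle}$. For large $r$, the interior of a $(d-1)$-face contains arbitrarily large boxes of $\mathcal A_d$. Vertex degrees in $\mathcal A_d$ are bounded, and its vertex links are $(d-2)$-spheres containing the spheres (3). So Lemma 7 applies with some $b$ depending only on $d$.

The sizes $i+j$ that occur therefore form an interval $[\ell_j(r),\,n-u_j(r)]$, with $\ell_j(r)\le A_{d-j}(j)$. If $\widetilde H_{j-1}(X)\ne0$, then $u_j(r)=0$. Otherwise, apply Lemma 9(i) to a sphere (3) of dimension $d-j-1$ in the interior of a $(d-1)$-face. This gives $u_j(r)\le A_j(d-j)$. Both margins are less than $2^d$.

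*Stabilization.* By Lemma 8, the two margins are determined by which complexes $Y[T]$ with $|T|\le2^d$ occur, up to isomorphisms that preserve the carriers of vertices. We show that this list is independent of $r$ once $r>d2^{d+1}$.

The partial sums of the vectors in such a $T$, together with $0$ and $r$, form a subset of $\{0,\dots,r\}$ with at most $d2^d+1$ elements. So two consecutive elements of this subset differ by at least $3$. Add $1$ to all partial sums above this gap, or subtract $1$ from all of them. This gives a vertex set of $\Delta^{\langle r+1\rangle}$, or of $\Delta^{\langle r-1\rangle}$, with the same supports and the same faces. The list is therefore constant.

*Sharpness.* For $\Delta=\Delta_{d-1}$, Theorem 4(d) gives $\ell_j=A_{d-j}(j)$.

Now let $\Delta$ be the $(d-1)$-skeleton of a simplex with more than $d2^d$ vertices, and let $|T|<A_j(d-j)$. Some vertex $v$ of $\Delta$ belongs to no carrier of $T$. Let $Z$ be the polyhedron of $Y[T]$, and let $S\subset X$ be the closed star of $v$ in $\Delta$. Then $S\cap Z$ lies in the link of $v$, so $S\setminus Z$ contracts to $v$.

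The space $X$ is obtained from $S$ by attaching the facets $\rho\not\ni v$ along their whole boundaries. Excision and (7) give

$$\widetilde H_{j-1}(Y-T)\cong H_{j-1}(X\setminus Z,\ S\setminus Z)\cong\bigoplus_{\rho\not\ni v}\widetilde H^{d-j-1}(Y[T_\rho]).$$

Every summand vanishes by Theorem 4(d). Hence $u_j=A_j(d-j)$.

**(b)** For $\Delta_{d-1}^{\langle r\rangle}$, Theorem 4(d) and (2) give vanishing for $i<m_j$. This complex is a ball, hence Cohen–Macaulay, so its Betti numbers vanish for $i>n-d$.

For $\operatorname{sd}\Delta_{d-1}$, suppose $\widetilde H_{j-1}(W)\ne0$ and $|W|=i+j$. Then $[d]\notin W$, since $W$ is not a cone. Theorem 4(a) gives $i\ge m_j$.

The nonempty proper subsets of $[d]$ form a $(d-2)$-sphere. By Alexander duality, the complement of $W$ in this sphere has nonzero $\widetilde H_{d-2-j}$. Theorem 4(a), which is trivial for $m=0$, gives

$$2^d-2-(i+j)\ge m_{d-1-j}+d-1-j.$$

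That is, $i\le2^d-d-1-m_{d-1-j}$. ∎

## 7. Proof of Theorem 3

As in [EY, DN], we read (2) as an expectation. If $W$ is a uniformly random set of $w$ vertices, then

$$e_r(w):=\beta_{w-j,w}(Y_r)\Big/\binom nw=\mathbb E\,\dim\widetilde H_{j-1}(Y_r[W]).$$

We estimate it by a block decomposition, a standard method for Betti numbers of random complexes (compare [HT]).

For large $r$, the complex $Y_r$ has at most $d!\,n$ faces of dimension $d-1$. Only $o(n)$ faces lie in the subdivided $(d-2)$-skeleton of $\Delta$. So $Y_r$ has at most $Cn$ faces, where $C$ depends only on $d$.

**Claim.** *There are nonempty complexes $Q_s$ $(s\ge2)$ and numbers $\varepsilon_s\to0$, independent of $\Delta$, with the following property. For fixed $s$ and large $r$, some subcomplex of $Y_r$ is a disjoint union of copies of $Q_s$ and omits at most $\varepsilon_sn$ faces.*

In the barycentric case, let $Q_s$ be generated by the facets of $\operatorname{sd}^s\Delta_{d-1}$ that miss the boundary. Two subdivisions split each facet into $(d!)^2$ facets, at least one of which lies in its interior. So the proportion of facets that meet the boundary is at most

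$$\theta_s=\big(1-(d!)^{-2}\big)^{\lfloor s/2\rfloor}.$$

Take one copy of $Q_s$ in each $(d-1)$-simplex of $\operatorname{sd}^{r-s}\Delta$. This omits at most $2^dd!\,\theta_sn+o(n)$ faces.

In the edgewise case, let $Q_s=\mathcal A_d[\{1,\dots,s\}^{d-1}]$. In each $(d-1)$-face of $\Delta$, take the translates of $Q_s$ by $s\mathbb Z^{d-1}$ that lie in the interior. An omitted face either lies within distance $O_d(s)$ of the $(d-2)$-skeleton, or has a vertex with a coordinate divisible by $s$. There are $o(n)$ faces of the first kind and $O_d(n/s)$ of the second. This proves the claim.

**Convergence.** Let $W_p$ contain each vertex of $Q_s$ independently with probability $p$. Define the polynomial

$$\psi_s(p)=\frac{\mathbb E\,\dim H_{j-1}(Q_s[W_p])}{|V(Q_s)|}.$$

The copies of $Q_s$ cover between $(1-\varepsilon_s)n$ and $n$ vertices, and have at most $Cn$ faces in total. So $0\le\psi_s\le2C$ once $\varepsilon_s\le1/2$.

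Adding one face to a complex changes each Betti number by at most one. Also, the distribution of $W$ on one copy of $Q_s$ differs from that of $W_{w/n}$ by $O_s(1/n)$ in total variation, uniformly in $w$. Summing over the copies gives

$$\limsup_{r\to\infty}\ \max_w\left|\frac{e_r(w)}n-\psi_s\Big(\frac wn\Big)\right|\le(1+2C)\varepsilon_s. \tag{9}$$

The points $w/n$ become dense in $[0,1]$. So (9) shows that $(\psi_s)$ is uniformly Cauchy. Its limit $\varphi_j$ is continuous and independent of $\Delta$, and (9) gives the asserted uniform convergence.

**Positivity.** There are constants $\delta>0$ and $b$ such that, for large $r$, the complex $Y_r$ contains at least $\delta n$ disjoint induced $(j-1)$-spheres, each of which together with its neighbours has at most $b$ vertices. In the barycentric case, apply Lemma 10(i) in every $(d-1)$-simplex of $\operatorname{sd}^{r-4}\Delta$. In the edgewise case, use translates of a sphere (3).

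Let $w/n\to p\in(0,1)$. For each such sphere, the probability that $W$ contains it but none of its outside neighbours is at least $(p(1-p))^b-o(1)$. In that event the sphere is a union of components of $Y_r[W]$. Hence

$$\varphi_j(p)\ge\delta\,(p(1-p))^b>0.$$

Finally, if $w=n/2+z\sqrt n/2+o(\sqrt n)$, Stirling's formula gives $\binom nw\sim2^n\sqrt{2/(\pi n)}\,e^{-z^2/2}$. This yields the Gaussian asymptotics. ∎

## References

- [BKMW] N. Behague, A. Kuperus, N. Morrison, A. Wright, *Improved bounds for cross-Sperner systems*, arXiv:2302.02516.
- [BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press.
- [CJW] A. Conca, M. Juhnke-Kubitzke, V. Welker, *Asymptotic syzygies of Stanley–Reisner rings of iterated subdivisions*, arXiv:1411.3695. Theorem numbers refer to the arXiv text.
- [DN] A. Dochtermann, A. Newman, *Random subcomplexes and Betti numbers of random edge ideals*, arXiv:2104.12882.
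- [EEL] L. Ein, D. Erman, R. Lazarsfeld, *Asymptotics of random Betti tables*, arXiv:1207.5467.
- [EY] D. Erman, J. Yang, *Random flag complexes and asymptotic syzygies*, arXiv:1706.01488.
- [GLPPS] D. Gerbner, N. Lemons, C. Palmer, B. Patkós, V. Szécsi, *Cross-Sperner families*, arXiv:1104.3988.
- [GHM] A. Gowty, D. Horsley, A. Mammoliti, *Minimising the total number of subsets and supersets*, arXiv:2212.13112.
- [HT] Y. Hiraoka, K. Tsunoda, *Limit theorems for random cubical homology*, arXiv:1612.08485.
- [Me] R. Meshulam, *On the homological dimension of lattices*, Order 25 (2008).
- [Mu] J. R. Munkres, *Topological results in combinatorics*, Michigan Math. J. 31 (1984).
- [Z] E. C. Zeeman, *Dihomology III. A generalization of the Poincaré duality for manifolds*, Proc. London Math. Soc. (3) 13 (1963).
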